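\documentclass[12pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Blow-ups and query complexity]{Blow-ups and the query complexity
of monotone graph properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Karp conjectured that every nontrivial monotone property of graphs on
$n$ vertices has query complexity $\binom n2$. Even the asymptotic form
of this statement is open. By means of Smith theory, we prove the
asymptotic form for all properties that do not depend on the sizes of
the blocks in a blow-up once these sizes reach a threshold $t=o(n)$.
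It follows that the complexity is $\binom n2-O(n)$ for every nontrivial
monotone property defined by a first-order or monadic second-order
sentence, and $\binom n2-O(n\log^{O(1)}n)$ for every such property in
non-uniform $\mathrm{AC}^0$. The corresponding statements hold for
directed graphs.
\end{abstract}

\maketitle

\section{Introduction}
In \cite{rosenberg}, Rosenberg asked how much of a graph one has to
inspect in order to decide whether it has a given property. The setting
is as follows. A {\em graph property} is a family $\cP$ of graphs on the
vertex set $[n]=\{1,\dots,n\}$ which is closed under isomorphism. An
algorithm tests an unknown graph for membership in $\cP$ by asking, one
pair of vertices at a time, whether the pair is an edge. The least
number of questions that suffices in the worst case is the {\em query
complexity} $D(\cP)$. A property is {\em monotone} if it is closed under
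deletion of edges, and {\em trivial} if it contains all graphs or none.
(Properties closed under addition of edges are the negations of monotone
ones, and everything below applies to them as well.) Karp's evasiveness
conjecture asserts that $D(\cP)=\binom n2$ whenever $\cP$ is monotone
and nontrivial.

Rivest and Vuillemin \cite{RV} obtained the first quadratic lower bound.
Kahn, Saks and Sturtevant \cite{KSS} brought in fixed point theory,
proved the conjecture when $n$ is a prime power, and deduced that
$D(\cP)\geq n^2/4-o(n^2)$ in general. The constant $1/4$ was raised to
$8/25$ by Korneffel and Triesch \cite{KT} and to $1/3$ by Scheidweiler
and Triesch \cite{ST}. The last is the best published bound of which we
are aware. Thus, even the {\em asymptotic conjecture}
$D(\cP)=(1-o(1))\binom n2$ is open.

More is known for special classes. Chakrabarti, Khot and Shi \cite{CKS}
proved the bound $\binom n2-O(n)$ for the property of avoiding a fixed
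subgraph. Babai, Banerjee, Kulkarni and Naik \cite{BBKN} reduced the
error to $O(1)$, and they also treated properties of sparse graphs. In
these cases, the property is already violated by a clique on a small
fraction of the vertices. The difficult properties are those which, like
conditions on the diameter or on dominating sets, concern all vertices
at once. Then one cannot set aside a few vertices in order to arrive at
a prime power.

In this paper, we settle the asymptotic conjecture for properties of
both kinds, subject only to a bound on how hard they are to describe.
Let $\cP$ be monotone and nontrivial. We show that
\begin{itemize}
\item $D(\cP)\geq\binom n2-O(n)$ if $\cP$ is defined by a fixed
sentence of first-order or monadic second-order logic;
\item $D(\cP)\geq\binom n2-O(n\log^{2d}n)$ if $\cP$ is recognized by
circuits of depth $d$ and polynomial size;
\item $D(\cP)=(1-o(1))\binom n2$ if $\cP$ is defined by a first-order
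sentence, which may depend on $n$, in $o(n)$ variables.
\end{itemize}
For comparison, every graph property can be defined with $n$ variables.
We know of no earlier bound for any of these classes beyond the general
one. The nearest result of this type is due to Kulkarni \cite{kulkarni},
who showed that nontrivial monotone transitive functions of $N$ variables
in $\mathrm{AC}^0$ need $N^{1-o(1)}$ queries. We stress that we do not
prove the asymptotic conjecture for arbitrary properties, and that we do
not remove the linear error term.

All three statements come from one theorem on blow-ups of graphs. The
argument of \cite{KSS} needs a rather special group of permutations of
$[n]$, and for most $n$ there is none. We apply two groups in succession
instead. The first is a $2$-group which permutes the vertices within
blocks of unequal sizes. By Smith's theorem, acyclicity passes to the
resulting family of graphs on the set of blocks. The second is an affine
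group. It does not permute $[n]$ at all, but it acts on the new family
as soon as $\cP$ is unable to tell the block sizes apart. Blocks whose
sizes are powers of two appear already in \cite{RV}, and groups acting
blockwise are used in \cite{CKS,BBKN}. What we add is the use of
symmetries that exist only after passing to the fixed points, together
with a way of absorbing the leftover vertices into one block.

Section \ref{se:prel} contains background on decision trees and blow-ups.
In Section \ref{se:main}, we state Smith's theorem and derive the
acyclicity result on which everything else depends. The lower bound for
properties that are insensitive to block sizes is proved in Section
\ref{se:stable}. It is applied to sentences and circuits in Section
\ref{se:def}, and carried over to directed graphs in Section
\ref{se:di}.

\section{Preliminaries}\label{se:prel}

\subsection{Decision trees and simplicial complexes}
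By a {\em complex} on a finite set $X$ we mean a family
$\cK\subseteq2^X$ which is closed under taking subsets. The empty family
is allowed. Identifying a graph with its edge set, we regard a monotone
graph property as a complex on $\binom{[n]}2$. The query complexity
$D(\cK)$ of any complex is defined just as for graph properties.

Let $p$ be a prime and $\Z_p=\Z/p\Z$. The augmented simplicial chain
complex of $\cK$ over $\Z_p$ has one basis element for each member of
$\cK$, including $\emptyset$.

\begin{definition}
A complex is {\em acyclic over $\Z_p$} if its augmented chain complex
over $\Z_p$ is exact.
\end{definition}

Thus, the empty family is acyclic, and so is $2^X$ when
$X\neq\emptyset$. The complex $\{\emptyset\}$ is not.

For $A\subseteq Y\subseteq X$, consider the complex
\[
\cK_{Y,A}=\{B\subseteq X\setminus Y\mid A\cup B\in\cK\}
\]
on $X\setminus Y$. We say that it is obtained by {\em fixing} $Y$ to $A$.
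An algorithm for $\cK$ can be run with the answers on $Y$ supplied in
advance, so $D(\cK_{Y,A})\leq D(\cK)$.

\begin{lemma}\label{le:glue}
Let $Y\subseteq X$. If $\cK_{Y,A}$ is acyclic over $\Z_p$ for every
$A\subseteq Y$, then so is $\cK$.
\begin{proof}
Suppose first that $Y=\{y\}$. The chains of $\cK_{Y,\emptyset}$ form a
subcomplex of the chains of $\cK$. Up to a shift of degrees, the quotient
is the chain complex of $\cK_{Y,Y}$. The long exact homology sequence
gives the claim. For larger $Y$, fix one element at a time.
\end{proof}
\end{lemma}

\begin{lemma}[Kahn, Saks and Sturtevant \cite{KSS}]\label{le:query}
If $\cK$ is a complex on $X$ and $D(\cK)<|X|$, then $\cK$ is acyclic over
$\Z_p$ for every $p$.
\begin{proof}
We use induction on $D(\cK)$. If $D(\cK)=0$, then $X\neq\emptyset$ and
$\cK$ is either empty or $2^X$. Otherwise, let $y$ be the first element
queried by an optimal algorithm. Both ways of fixing $y$ lower the
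complexity by at least one, so both yield acyclic complexes. Now apply
Lemma \ref{le:glue}.
\end{proof}
\end{lemma}

\subsection{Blow-ups of graphs}
Let $m=(m_1,\dots,m_k)$ be a {\em composition} of $n$, i.e.\ a sequence
of positive integers with sum $n$. Divide $[n]$ into consecutive
{\em blocks} $V_1,\dots,V_k$ with $|V_i|=m_i$. For a graph $H$ on $[k]$,
the {\em blow-up} $H^0(m)$ is the graph on $[n]$ in which $u\in V_i$ and
$v\in V_j$ are adjacent iff $ij$ is an edge of $H$. The blow-up $H^1(m)$
is obtained from $H^0(m)$ by turning every block into a clique. Given a
graph property $\cP$ and $\ep\in\{0,1\}$, put
\[
\cP^\ep(m)=\{H\mid H^\ep(m)\in\cP\}.
\]
If $\cP$ is monotone, this is a complex on $\binom{[k]}2$. It need not be
closed under isomorphism, since the blocks may have different sizes.

\begin{definition}
Let $t$ be a positive integer. A graph property $\cP$ is
{\em $t$-stable} if $\cP^\ep(m)=\cP^\ep(m')$ for both values of $\ep$
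whenever $m$ and $m'$ are compositions of $n$ with the same number of
parts and with all parts at least $t$.
\end{definition}

Every property is $n$-stable, and a $t$-stable property is $t'$-stable
for $t'\geq t$. Boolean combinations of $t$-stable properties are
$t$-stable. The point of the definition is the following observation.

\begin{lemma}\label{le:symmetric}
If $\cP$ is $t$-stable and all parts of $m$ are at least $t$, then
$\cP^\ep(m)$ is closed under isomorphism.
\begin{proof}
Let $H'$ be obtained from $H$ by permuting the vertices. Then
$(H')^\ep(m)$ is isomorphic to $H^\ep(m')$ for a rearrangement $m'$ of
$m$. By stability, the latter graph lies in $\cP$ iff $H^\ep(m)$ does.
\end{proof}
\end{lemma}

\section{Fixed points of blockwise permutations}\label{se:main}
Suppose a group $\Gamma$ acts on $X$ and preserves the complex $\cK$.
Let $\cK^\Gamma$ be the complex on the set of $\Gamma$-orbits in which a
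set of orbits is a face iff its union belongs to $\cK$. Sending each
orbit to its barycenter identifies the geometric realization of
$\cK^\Gamma$ with the fixed point set of $\Gamma$ in the realization of
$\cK$. In this language, Smith's theorem on acyclic spaces \cite{smith}
reads as follows; see also \cite[Chapter III]{bredon}.

\begin{theorem}[Smith]\label{th:smith}
Let $\Gamma$ be a finite $p$-group acting on a complex $\cK$. If $\cK$ is
acyclic over $\Z_p$, then so is $\cK^\Gamma$.
\end{theorem}

The prime power case of Karp's conjecture rests on the next lemma. We
include its short proof, since we need the homological statement rather
than its consequence for query complexity.

\begin{lemma}[Kahn, Saks and Sturtevant \cite{KSS}]\label{le:affine}
Let $q>1$ be a power of the prime $p$. If a monotone property of graphs
on $q$ vertices is acyclic over $\Z_p$, then it is trivial.
\begin{proof}
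Call the property $\cK$, and assume that it is nonempty. Identify the
vertices with the elements of the field $\F_q$, and let $T$ be the group
of translations. By Theorem \ref{th:smith}, $\cK^T$ is acyclic over
$\Z_p$. Since it contains $\emptyset$, its realization is a nonempty
polyhedron with the rational homology of a point. The cyclic group
$\F_q^\times$ acts on $\cK^T$, and it is transitive on the $T$-orbits of
pairs. By the Lefschetz fixed point theorem, a generator preserves some
nonempty face of $\cK^T$. This face must consist of all the orbits. Hence,
$\cK$ contains the complete graph.
\end{proof}
\end{lemma}

We now come to the main tool of the paper. It holds for all monotone
properties, stable or not.

\begin{theorem}\label{th:main}
Let $\cP$ be a monotone property of graphs on $n$ vertices, and let
$m=(m_1,\dots,m_k)$ be a composition of $n$ in which $m_2,\dots,m_k$ are
powers of the same prime $p$. If
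\[
D(\cP)<\sum_{2\leq i<j\leq k}m_im_j,
\]
then $\cP^0(m)$ and $\cP^1(m)$ are acyclic over $\Z_p$.
\begin{proof}
Fix $\ep\in\{0,1\}$, and let $Y=\{\{1,i\}\mid2\leq i\leq k\}$. By Lemma
\ref{le:glue}, it is enough to show that $\cP^\ep(m)_{Y,A}$ is acyclic
for every $A\subseteq Y$.

Regard $A$ as a graph on $[k]$. Let $X$ be the set of pairs that join
$V_i$ to $V_j$ for some $2\leq i<j\leq k$. The graph $A^\ep(m)$ has no
edge in $X$. Fixing all pairs outside $X$ as they are in this graph, we
obtain the complex
\[
\cK=\{B\subseteq X\mid A^\ep(m)\cup B\in\cP\}.
\]
We have $D(\cK)\leq D(\cP)<|X|$, so $\cK$ is acyclic by Lemma
\ref{le:query}.

Let $\Gamma$ be the direct product of cyclic groups of orders
$m_2,\dots,m_k$. It acts on $[n]$, the factor of order $m_i$ permuting
$V_i$ cyclically and fixing all other vertices. This is a $p$-group of
automorphisms of $A^\ep(m)$, and it preserves $X$ and $\cP$. Therefore,
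it acts on $\cK$, and $\cK^\Gamma$ is acyclic by Theorem \ref{th:smith}.

The orbits of $\Gamma$ on $X$ are the complete bipartite graphs between
$V_i$ and $V_j$, $2\leq i<j\leq k$. They correspond to the elements of
$\binom{[k]}2\setminus Y$. A set $C$ of such elements is a face of
$\cK^\Gamma$ iff $(A\cup C)^\ep(m)\in\cP$. In other words,
$\cK^\Gamma=\cP^\ep(m)_{Y,A}$, as required.
\end{proof}
\end{theorem}

\begin{remark}
Nothing is assumed about $m_1$, which is why the theorem is useful for
every $n$. The edges at $V_1$ are not made into orbits by any group. They
are fixed in all relevant ways, and Lemma \ref{le:glue} puts the pieces
back together. In the resulting complex, the first block takes part on
the same footing as the others.
\end{remark}

\section{Stable properties}\label{se:stable}
Combining Theorem \ref{th:main} with Lemma \ref{le:affine} shows that a
stable property of small query complexity is constant on certain families
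of blow-ups.

\begin{proposition}\label{pr:trivial}
Let $\cP$ be a monotone and $t$-stable property of graphs on $n$
vertices. Suppose that $s\geq t$ is a power of $2$ and that
\[
D(\cP)<\binom n2-3sn.
\]
Then $n>6s$. Let $k$ be the power of $2$ which satisfies $ks\leq n<2ks$.
For every composition $m$ of $n$ into $k$ parts of size at least $t$, the
properties $\cP^0(m)$ and $\cP^1(m)$ are trivial.
\begin{proof}
The first assertion follows from $D(\cP)\geq0$, and it gives $k\geq4$.
By stability, we need only consider one composition, which we are free to
choose.

Write $n-ks=as+r$ with $0\leq r<s$. Then $0\leq a\leq k-1$. Put
$m_1=s+r$, let $a$ of the remaining parts be $2s$, and let the other
$k-1-a$ parts be $s$. The sum of the parts is $n$, they all lie between
$s$ and $2s$, and $m_2,\dots,m_k$ are powers of $2$.

Fewer than $2sn$ pairs of vertices meet $V_1$, and fewer than $sn$ pairs
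are contained in a block. Consequently,
\[
\sum_{2\leq i<j\leq k}m_im_j>\binom n2-3sn>D(\cP).
\]
By Theorem \ref{th:main}, $\cP^\ep(m)$ is acyclic over $\Z_2$ for
$\ep\in\{0,1\}$. By Lemma \ref{le:symmetric}, it is a monotone property
of graphs on $k$ vertices. Since $k$ is a power of $2$, Lemma
\ref{le:affine} shows that it is trivial.
\end{proof}
\end{proposition}

It remains to check that the two families of blow-ups cannot both be
trivial. For small $t$, this is elementary. For large $t$, we use the
following result on primes.

\begin{theorem}[Baker, Harman and Pintz \cite{BHP}]\label{th:primes}
For all sufficiently large $x$, the interval $[x-x^{0.525},x]$ contains a
prime.
\end{theorem}

\begin{theorem}\label{th:stable}
Let $\cP$ be a nontrivial, monotone and $t$-stable property of graphs on
$n$ vertices.
\begin{enumerate}
\item[(i)] If $n\geq16t^2$, then $D(\cP)\geq\binom n2-6tn$.
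\item[(ii)] If $n$ exceeds a certain absolute constant, then
\[
D(\cP)\geq\binom n2-12n\max\{t,n^{0.525}\}.
\]
\end{enumerate}
In particular, $D(\cP)=(1-o(1))\binom n2$ when $t=o(n)$.
\begin{proof}
Since $\cP$ is monotone and nontrivial, it contains the edgeless graph
but not the complete graph $K_n$. In each part, we choose a power of two
$s\geq t$, suppose that $D(\cP)<\binom n2-3sn$, and derive a
contradiction. Let $k$ be as in Proposition \ref{pr:trivial}. It suffices
to find a composition $m$ of $n$ into $k$ parts of size at least $t$ such
that
\begin{equation}\label{eq:cliques}
K_{m_1}\sqcup\dots\sqcup K_{m_k}\in\cP.
\end{equation}
Indeed, $\cP^1(m)$ then contains the edgeless graph on $[k]$ but not the
complete one, contrary to the proposition.

\noindent {\em Proof of {\rm (i)}.} Choose $s$ with $t\leq s<2t$. Then
$n>4s^2$, so $k>n/(2s)>2s$. Let $m$ be a composition whose $k$ parts
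differ by at most one. They lie between $s$ and $2s$. The property
$\cP^0(m)$ is trivial and contains the edgeless graph, so it contains
$K_k$. This means that $\cP$ contains the complete $k$-partite graph with
parts of sizes $m_1,\dots,m_k$, and hence every isomorphic graph. One such
graph is the graph $G$ in which $u,v\in[n]$ are adjacent iff
$u\not\equiv v\pmod k$. Each block of $m$ consists of fewer than $k$
consecutive integers, so it is a clique in $G$. Now \eqref{eq:cliques}
follows by monotonicity. Thus,
$D(\cP)\geq\binom n2-3sn\geq\binom n2-6tn$.

\noindent {\em Proof of {\rm (ii)}.} Put $b=\max\{t,n^{0.525}\}$, and
choose $s$ with $2b\leq s<4b$. Recall that $n>6s$. Theorem
\ref{th:primes}, applied to $x=n-s/2$, provides a prime $q$ with
$n-s\leq q\leq n-s/2$. Observe that
\[
\binom q2\geq\binom n2-sn>D(\cP).
\]
Split $[n]$ into a set $Q$ of size $q$ and a set $R$ of size $n-q$. For a
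graph $F$ on $R$, let $\cP_F$ consist of the graphs $G$ on $Q$ such that
$F\sqcup G\in\cP$. This is a monotone graph property with
$D(\cP_F)<\binom q2$. It is trivial by Lemmas \ref{le:query} and
\ref{le:affine}.

Taking $F$ edgeless, we find that $\cP$ contains a $q$-clique together
with $n-q$ isolated vertices. Since $n-q\leq s\leq q$, it also contains
an $(n-q)$-clique together with $q$ isolated vertices. Hence, $\cP_F$ is
nonempty when $F$ is complete, and therefore $K_{n-q}\sqcup K_q\in\cP$.

Put $m_1=n-q$, so that $m_1\geq s/2\geq t$. Because
$q\geq n-s\geq(k-1)s$, we can write $q=m_2+\dots+m_k$ with all terms at
least $s$. Again, \eqref{eq:cliques} holds by monotonicity. We conclude
that $D(\cP)\geq\binom n2-3sn\geq\binom n2-12bn$.
\end{proof}
\end{theorem}

\begin{remark}
The theorem does not cover every property. For instance, if $n$ is even,
then having a perfect matching is not $t$-stable for any $t<n/2$, as
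complete bipartite graphs show. What the theorem says in general is that
a counterexample to the asymptotic conjecture must behave in this way.
If $\delta>0$ is fixed, $n$ is large and
$D(\cP)\leq(1-\delta)\binom n2$, then the nontrivial monotone property
$\cP$ distinguishes between two blow-ups of one graph in which all blocks
have at least $\lfloor\delta n/25\rfloor$ vertices.
\end{remark}

\section{Properties defined by sentences and circuits}\label{se:def}
A {\em first-order} sentence about graphs is built from equality and
adjacency by means of Boolean connectives and quantifiers over vertices.
A variable may be quantified several times. In a {\em monadic
second-order} sentence, one may also quantify over sets of vertices and
test membership in them. The {\em quantifier rank} is the maximal depth
to which quantifiers are nested. We allow the sentence to depend on $n$.
Monotonicity is required only of the property that it defines on $n$
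vertices; there is no syntactic condition.

The next lemma belongs to the standard toolbox of finite model theory;
compare Lampis \cite{lampis}, who uses it for model checking. A proof is
given at the end of the section.

\begin{lemma}\label{le:logic}
A graph property defined by a first-order sentence in $t$ variables is
$t$-stable. A graph property defined by a monadic second-order sentence
of quantifier rank $r$ is $2^r$-stable.
\end{lemma}

Together with Theorem \ref{th:stable}, it yields the following.

\begin{theorem}\label{th:logic}
Let $\cP$ be a nontrivial monotone property of graphs on $n$ vertices.
\begin{enumerate}
\item[(i)] Suppose $\cP$ is defined by a first-order sentence in $t$
variables. If $n\geq16t^2$, then $D(\cP)\geq\binom n2-6tn$. If $t=o(n)$,
then $D(\cP)=(1-o(1))\binom n2$.
\item[(ii)] Suppose $\cP$ is defined by a monadic second-order sentence
of quantifier rank $r$. If $n\geq4^{r+2}$, then
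$D(\cP)\geq\binom n2-6\cdot2^rn$.
\end{enumerate}
\end{theorem}

For example, fix constants $c$ and $d$. Part (ii) applies to every
nontrivial property obtained by conjunctions and disjunctions from being
planar, being $c$-colourable, being disconnected, having diameter greater
than $d$, and having no dominating set of size $c$. Monotonicity cannot
be dropped: the scorpion graphs of Best, van Emde Boas and Lenstra
\cite{BEL} are first-order definable, yet they can be recognized with
$O(n)$ queries.

We turn to circuits. Ours have AND and OR gates of unbounded fan-in, and
the inputs are variables, negated variables and constants. The
{\em size} is the number of gates. No uniformity is assumed, and the
circuit need not be monotone. The {\em average sensitivity} of a Boolean
function is the expected number of coordinates of a uniformly random
input whose change alters the value of the function.

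\begin{theorem}[Boppana \cite{boppana}]\label{th:boppana}
For every $d$ there is a constant $c_d$ such that a function computed by
a circuit of depth $d$ and size at most $S$, $S\geq2$, has average
sensitivity at most $c_d(\log S)^{d-1}$.
\end{theorem}

Small circuits of bounded depth cannot detect an exact Hamming weight far
from the extremes; see \cite{FKPS}. The following lemma transfers this
familiar fact to block sizes.

\begin{lemma}\label{le:circuit}
For every $d$ there is a constant $C_d$ with the following property. If a
property $\cP$ of graphs on $n\geq2$ vertices is recognized by a circuit
of depth $d$ and size at most $S$, where $S\geq n$, then $\cP$ is
$t$-stable for all $t>C_d(\log S)^{2d}$.
\begin{proof}
Suppose $\cP$ is not $t$-stable. Any two compositions of $n$ into $k$
parts of size at least $t$ are connected, within the set of such
compositions, by moves that transfer one unit from one part to another.
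Hence, there are $H$, $\ep$, and compositions $m$ and $m'$ with all parts
at least $t$, such that $m'$ arises from $m$ by moving a unit from part
$i$ to part $j$, and exactly one of $H^\ep(m)$ and $H^\ep(m')$ lies in
$\cP$.

Let $W$ consist of $t$ vertices from $V_i$ and $t$ vertices from $V_j$.
Given $x\in\{0,1\}^W$, put $w\in W$ into the $j$th block if $x_w=1$ and
into the $i$th block if $x_w=0$. Leave the other vertices where they are.
Let $G_x$ be the blow-up of $H$ of type $\ep$ with these blocks, one of
which may be empty. Define $g(x)=1$ if $G_x\in\cP$, and $g(x)=0$
otherwise.

If $x$ has $t$ ones, then $G_x\cong H^\ep(m)$. If $x$ has $t+1$ ones,
then $G_x\cong H^\ep(m')$. Thus, at each of the $\binom{2t}t$ inputs with
$t$ ones, changing any of the $t$ zeros alters $g$. The average
sensitivity of $g$ is therefore at least
$t\binom{2t}t4^{-t}\geq\sqrt t/2$.

On the other hand, whether a given pair is an edge of $G_x$ depends on at
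most two coordinates of $x$. Substitute this dependence into the circuit
for $\cP$, in conjunctive normal form where an input feeds an AND gate,
and in disjunctive normal form where it feeds an OR gate. We obtain a
circuit for $g$ of depth at most $d+1$ and size $S+O(n^2)$. By Theorem
\ref{th:boppana}, $\sqrt t$ is at most a constant, depending only on $d$,
times $(\log S)^d$.
\end{proof}
\end{lemma}

Another application of Theorem \ref{th:stable} now gives the result for
circuits.

\begin{theorem}\label{th:circuit}
Fix $d$, and let $\cP$ be a nontrivial monotone property of graphs on $n$
vertices which is recognized by a circuit of depth $d$ and size $S$. If
$S$ is bounded by a polynomial in $n$, then
\[
D(\cP)\geq\binom n2-O(n\log^{2d}n).
\]
If $\log S=o(n^{1/(2d)})$, then $D(\cP)=(1-o(1))\binom n2$.
\end{theorem}

\subsection{Proof of Lemma \ref{le:logic}}
Let $G=H^\ep(m)$ and $G'=H^\ep(m')$, with blocks $V_i$ and $V_i'$,
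respectively. In both graphs, adjacency of two distinct vertices is
determined by the indices of their blocks, and by the same rule.

\begin{proof}[Proof of the first assertion]
Assume that all blocks have at least $t$ vertices. Consider assignments
of the $t$ variables to vertices of $G$ and of $G'$. Say that two such
assignments {\em match} if each variable lands in blocks with the same
index, and the same pairs of variables receive equal values. Matching
assignments exist, and they satisfy the same atomic formulas.

Suppose a variable is reassigned to $v\in V_i$. If $v$ is the value of
another variable, use the value of that variable in $G'$. Otherwise, use
a vertex of $V_i'$ which is not the value of any of the $t-1$ other
variables. The new assignments match. The same works with the roles of
$G$ and $G'$ reversed. By induction on the formula, matching assignments
satisfy the same formulas. In particular, $G$ and $G'$ satisfy the same
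sentences in $t$ variables.
\end{proof}

\begin{proof}[Proof of the second assertion]
Consider assignments of some vertex and set variables in $G$ and $G'$.
Say that they {\em $r$-match} if the vertex sets have partitions $(W_j)$
and $(W_j')$, indexed by the same set and with empty parts allowed, such
that:
\begin{enumerate}
\item for each $j$, the parts $W_j$ and $W_j'$ lie in blocks with the
same index, and $\min\{|W_j|,2^r\}=\min\{|W_j'|,2^r\}$;
\item each set variable is assigned a union of parts, with the same
indices on both sides;
\item for each vertex variable there is a $j$ such that $W_j$ and $W_j'$
are singletons, consisting of its values in $G$ and $G'$.
\end{enumerate}
We claim that $r$-matching assignments satisfy the same formulas of
quantifier rank at most $r$. This is clear for $r=0$. For the induction
step, it suffices to show that any choice of a value for a new variable
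on one side, say in $G$, can be answered on the other side so as to give
an $(r-1)$-match.

A chosen set splits each $W_j$ into two pieces. If $|W_j|=|W_j'|$, split
$W_j'$ into pieces of the same sizes. Otherwise, both parts have at least
$2^r$ elements. If one piece of $W_j$ has fewer than $2^{r-1}$ elements,
give the corresponding piece of $W_j'$ the same size; the other piece
then has at least $2^{r-1}$ elements on both sides. If neither piece is
that small, split $W_j'$ into two pieces of size at least $2^{r-1}$.

A chosen vertex $v\in W_j$ is answered by any $v'\in W_j'$, and we make
$\{v\}$ and $\{v'\}$ into new parts. What remains of $W_j$ and $W_j'$
either has the same size on both sides or has at least
$2^r-1\geq2^{r-1}$ elements on both sides. This proves the claim.

If all blocks have at least $2^r$ vertices, the partitions into blocks
show that the empty assignments $r$-match. Hence, $G$ and $G'$ satisfy
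the same sentences of quantifier rank $r$.
\end{proof}

\section{Directed graphs}\label{se:di}
For properties of loopless directed graphs, the queries are the $n(n-1)$
ordered pairs of distinct vertices. King \cite{king} proved that a
nontrivial monotone property requires at least $n^2/2-o(n^2)$ of them,
i.e.\ about half. Blow-ups and stability are defined as before, a clique
being understood to have arcs in both directions.

\begin{theorem}
Let $\cP$ be a nontrivial, monotone and $t$-stable property of directed
graphs on $n$ vertices. If $n\geq16t^2$, then $D(\cP)\geq n(n-1)-12tn$.
If $n$ is sufficiently large, then
$D(\cP)\geq n(n-1)-24n\max\{t,n^{0.525}\}$. Theorems \ref{th:logic} and
\ref{th:circuit} hold for directed graphs, with $n(n-1)$ in place of
$\binom n2$ and with the error terms doubled.
\begin{proof}
Lemma \ref{le:affine} remains true, because the orbits of the translation
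group on ordered pairs are indexed by the nonzero differences, and
$\F_q^\times$ permutes these transitively. In the proof of Theorem
\ref{th:main}, let $Y$ consist of all arcs entering or leaving the vertex
$1$ of $[k]$, and let $X$ consist of all arcs between distinct blocks
other than $V_1$. The orbits of $\Gamma$ on $X$ are the sets
$V_i\times V_j$ with $i\neq j$ and $i,j\geq2$. The conclusion therefore
holds whenever $D(\cP)<2\sum_{2\leq i<j\leq k}m_im_j$.

All counts of pairs in Section \ref{se:stable} are now doubled. The
particular graphs occurring in the proof of Theorem \ref{th:stable} are
to be read as directed graphs with arcs in both directions, and the
argument is otherwise unchanged. Finally, the proofs of Lemmas
\ref{le:logic} and \ref{le:circuit} never use that adjacency is
symmetric.
\end{proof}
\end{theorem}

\end{document}
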